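\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\usepackage[text={5.9in,8.6in}]{geometry}

\newcommand{\real}{{\mathbb R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\wh}{\widehat}

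\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title[Controllability of extrinsic rolling]{Controllability of extrinsic rolling in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the rolling of two complete $n$-dimensional submanifolds of codimension $\nu$, without slipping and without tangential or normal twisting, is controllable. This happens if and only if the intrinsic rolling is controllable and the holonomy algebras of the two manifolds span the structure algebra for each member of a family of natural connections with compact structure group. When the intrinsic rolling is controllable, a single member gives the dimension of every orbit. Apart from a few exceptional $n$, the normal holonomy suffices for $\nu\le n-2$, and the holonomy of the sum of the tangent and normal bundles suffices for $\nu\le n$. For submanifolds of Euclidean space, the normal holonomy decides controllability again when $\nu\ge 6n^2$.
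\end{abstract}

\maketitle

\section{Introduction}

When one submanifold of $\real^{n+\nu}$ rolls on another in the sense of Nomizu~\cite{Nomizu} and Sharpe~\cite{Sharpe}, three constraints are imposed: no slipping, no tangential twisting and no normal twisting. Godoy Molina, Grong, Markina and Silva Leite~\cite{GGMS} separated them. The first two depend only on the metrics and define a distribution $D$ on the space $Q$ of isometries between tangent spaces. All three together define a distribution $E$ on a larger space $Q\oplus P$, which also records an isometry between normal spaces. These authors proved that every intrinsic rolling extends to an extrinsic one, uniquely once the initial normal configuration is chosen. They also showed that $D$ is controllable for $S^n$ rolling on $\real^n$, and is not for $\SE(3)$ rolling on $\se(3)$.

The general theory of controllability that followed concerns $D$; see~\cite{CK,CKspace,CK3,Grong} and the survey~\cite{CGK}. For $E$ there are results on particular imbeddings, such as the Grassmannians in~\cite{PS}, but to our knowledge no general criterion has been given. The extension theorem of~\cite{GGMS} treats one curve at a time, and does not tell which normal configurations can be produced by rolling along closed curves in $Q$. This is a question of horizontal holonomy in the sense of~\cite{CGJK}. An evident necessary condition for obtaining all of them is that the two normal holonomy algebras add up to $\so(\nu)$. It is not sufficient. The normal bundle of a Lagrangian submanifold of $\mathbb C^n$ is a copy of its tangent bundle, and when such a submanifold rolls on $\real^n$ the normal configuration is tied to the tangential one.

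We prove that all obstructions are of this kind, provided that the Levi-Civita connection is replaced by a larger family of connections built from it and from the tautological form. We call them natural connections. For complete smooth manifolds of any dimension and codimension, we show that $E$ is controllable if and only if $D$ is controllable and a holonomy condition holds for every natural connection with compact structure group. Each holonomy algebra in this condition is computed on one manifold alone. We then find which connections have to be tested, according to the codimension. No compactness, analyticity or genericity is assumed on the manifolds. Controllability of $D$ enters as a condition, and we do not study it here.

The paper is organized as follows. Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:prev} lists the known results that we use. In Section~\ref{sec:main} we state the three main theorems and reduce the problem to a finite dimensional Lie algebra. Section~\ref{sec:hol} studies the holonomy of natural connections on one manifold, and Section~\ref{sec:proofs} completes the proofs. Sections~\ref{sec:contr} and~\ref{sec:noncontr} are devoted to controllable and non-controllable examples. The latter show that our bounds in low codimension are sharp.

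\section{Definition of extrinsic rolling and of natural connections}\label{sec:def}

\subsection{Intrinsic and extrinsic rolling}
Throughout, $M$ and $\wh M$ are smooth, connected, oriented, complete Riemannian manifolds of dimension $n\ge2$. They carry oriented Euclidean vector bundles $N$ and $\wh N$ of rank $\nu$ with metric connections. The main case is that of the normal bundles of isometric imbeddings into $\real^{n+\nu}$. The general case covers arbitrary Riemannian ambient spaces, and is equivalent to that setting, since $N$ is the normal bundle of the zero section in its total space. Objects attached to $\wh M$ carry a hat.

Let $Q$ and $P$ be the bundles over $M\times\wh M$ of orientation preserving isometries $q\colon T_xM\to T_{\wh x}\wh M$ and $p\colon N_x\to\wh N_{\wh x}$. Their fiber product is denoted by $Q\oplus P$.

\begin{definition}[\cite{GGMS}]
An intrinsic rolling is an absolutely continuous curve $q(t)$ in $Q$ such that $\dot{\wh x}=q\dot x$ almost everywhere and $q$ maps parallel fields along $x(t)$ to parallel fields along $\wh x(t)$. An extrinsic rolling is an absolutely continuous curve $(q(t),p(t))$ in $Q\oplus P$ such that $q$ is an intrinsic rolling and $p$ maps parallel sections of $N$ to parallel sections of $\wh N$.
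\end{definition}

For submanifolds of $\real^{n+\nu}$, extrinsic rollings correspond to the rolling maps of~\cite{Sharpe}, by~\cite[Proposition 1]{GGMS}. The two kinds of rollings are the horizontal curves of rank $n$ distributions $D$ and $E$. A distribution is \emph{controllable} if it has only one orbit. As $Q$ and $Q\oplus P$ are connected, this is the same as all orbits being open.

\subsection{Frames}
Let $F$ be the oriented orthonormal frame bundle of $M$. Let $\cF$ be the bundle of pairs $u=(f,\epsilon)$, where $f\in F$ and $\epsilon$ is an oriented orthonormal frame of $N$ at the same point. It carries the tautological form $\theta$ and the connection forms $\omega$ and $\omega^\perp$. We write $H_X$, $X\in\real^n$, for the standard horizontal fields, and $b^*$, $h^*$ for the fundamental fields of $b\in\so(n)$, $h\in\so(\nu)$. All these fields are complete.

We identify $\Lambda^2\real^n$ with $\so(n)$ by $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. The curvatures are then maps $R_f\colon\so(n)\to\so(n)$ and $R^\perp_u\colon\so(n)\to\so(\nu)$. The first is symmetric, and equals $c\id$ in constant curvature $c$. We have
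\begin{equation}\label{eq:str}
[b^*,H_X]=H_{bX},\qquad [H_X,H_Y]=-R(X\wedge Y)^*-R^\perp(X\wedge Y)^* .
\end{equation}

A pair $(u,\wh u)$ determines the configuration $(\wh ff^{-1},\wh\epsilon\epsilon^{-1})$, and this identifies $Q\oplus P$ with $(\cF\times\wh\cF)/(\SO(n)\times\SO(\nu))$. Rollings lift to curves along which both frames are parallel and $\theta=\wh\theta$, as in~\cite{Grong}. Hence the preimages of the orbits of $E$ are the orbits of the fields $H_X$, $b^*$, $h^*$ acting diagonally on $\cF\times\wh\cF$.

\subsection{Natural connections}

\begin{definition}
A natural algebra is a finite dimensional real Lie algebra $\fg$, together with a homomorphism $\rho\colon\so(n)\to\fg$ and a linear map $A\colon\real^n\to\fg$, such that $[\rho(b),A_X]=A_{bX}$ and the images of $\rho$ and $A$ generate $\fg$. We put $C(X\wedge Y)=[A_X,A_Y]$, and write $G$ for the simply connected group of $\fg$.
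\end{definition}

Quotients of natural algebras are natural. If $A\ne0$, then both $A$ and $\rho$ are injective. For $n\ge3$ every natural algebra is perfect. As usual, a Lie algebra is called compact if it has an invariant inner product.

\begin{example}
The algebra $\fg_c=\so(n)\oplus\real^n$ with $C=-c\rho$ is natural. It is $\so(n+1)$, $\se(n)$ or $\so(n,1)$ for $c>0$, $c=0$ or $c<0$. Every natural algebra with $C=-c\rho$ is a quotient of $\fg_c$. The natural algebra $\so(n)$ is the quotient of $\fg_0$ in which $A=0$.
\end{example}

The \emph{natural connection} of $\fg$ is the form
$$\alpha=\big(\rho(\omega)+A_\theta,\ \omega^\perp\big)$$
on $\cF$ with values in $\fg\oplus\so(\nu)$. We regard it as a connection on the trivial bundle with fiber $G\times\SO(\nu)$, whose horizontal curves satisfy $g^{-1}\dot g=\alpha(\dot u)$. By~\eqref{eq:str}, its curvature vanishes on vertical vectors, and on $H_X,H_Y$ it is the value at $X\wedge Y$ of
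$$(\Omega_f,R^\perp_u),\qquad\text{where}\quad\Omega_f=C+\rho\circ R_f .$$

\begin{definition}
Let $\hol_u(\fg)\subset\fg\oplus\so(\nu)$ be the holonomy algebra of $\alpha$ at $u$. The defect $\delta_\fg(u,\wh u)$ is the codimension of $\hol_u(\fg)+\wh\hol_{\wh u}(\fg)$ in $\fg\oplus\so(\nu)$.
\end{definition}

Thus $\hol_u(0)$ is the holonomy algebra $\fh$ of $N$, and $\hol_u(\so(n))$ is the holonomy algebra of $TM\oplus N$. We denote by $\fl_f$ the projection of $\hol_u(\fg)$ to $\fg$, and put $\fj_f=\hol_u(\fg)\cap\fg$. Both depend only on $f$, and $\fl_f$ does not depend on $N$. We omit $f$ when its choice is irrelevant. By Goursat's lemma,
\begin{equation}\label{eq:goursat}
\fl/\fj\cong\fh/\big(\hol(\fg)\cap\so(\nu)\big).
\end{equation}
In particular $\fl/\fj$ is compact, and is isomorphic to an ideal of $\fh$.

\begin{remark}\label{rem:frames}
If two subalgebras span a compact Lie algebra, then so do any conjugates of them. Indeed, the closures of the corresponding subgroups of the adjoint group normalize them, and the product of these closures is open and closed. So for compact $\fg$ the condition $\delta_\fg=0$ may be checked at one pair of frames.
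\end{remark}

\section{Previous results on controllability and holonomy}\label{sec:prev}

\subsection{Intrinsic controllability}\label{sec:known}
The following three results are needed only in the examples. Two simply connected surfaces roll controllably if and only if there is no orientation preserving isometry between them~\cite[Chapter 24]{AS}. For $\wh M=\real^n$, the distribution $D$ is controllable if and only if $M$ has holonomy group $\SO(n)$, see~\cite{CKspace}. Finally, $D$ is controllable if $R_f-\wh R_{\wh f}$ is invertible for all $f,\wh f$, see~\cite{CK,Grong}.

Two earlier holonomy criteria are the models for ours. Chitour and Kokkonen describe the orbits of rolling with slipping but without twisting by the two Riemannian holonomy groups~\cite{CK}. They describe the orbits of rolling on a space form by the holonomy of the connection attached to $\fg_c$, see~\cite{CKspace}.

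\subsection{Holonomy and Lie algebras}
Besides the Orbit Theorem~\cite{Suss}, the Ambrose--Singer theorem and standard Lie theory, we use five facts.
\begin{enumerate}
\item[(F1)] If the holonomy algebra of $M$ annihilates no nonzero vector, then for $\fg=\se(n)$ the affine holonomy algebra $\fl$ contains all translations. This is~\cite[Chapter IV, \S7]{KN} combined with the de Rham decomposition.
\item[(F2)] For $\fg=\fg_c$ with $c>0$, the algebra $\fl$ is zero or irreducible on $\real^{n+1}$, see~\cite{Gallot,CKspace}.
\item[(F3)] Every proper subalgebra of $\so(n,1)$ is reducible on $\real^{n,1}$, see~\cite{DO}.
\item[(F4)] If $\fk$ is compact and simple, the orthogonal complement of $\ad\fk$ in $\Lambda^2\fk$ is zero for $\fk=\so(3)$, and is irreducible over $\real$ otherwise~\cite{Wolf}.
\item[(F5)] Let $\so(m)=\fa+\fb$ with $m\ge3$, where the subalgebras $\fa$, $\fb$ contain no nonzero ideal of $\so(m)$. Then $m\ge6$ and one of them is simple. If $m\ne8$, one of them is reducible on $\real^m$. If $m\ne7,8$, then $m$ is even and, up to order, $\fa=\so(m-1)$, while $\fb$ has a simple ideal $\fb_0$ with $\fa+\fb_0=\so(m)$ and $\dim\fb/\fb_0\le3$. This ideal is $\mathfrak{su}(m/2)$, $\mathfrak{sp}(m/4)$ or, for $m=16$, $\mathfrak{spin}(9)$.
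\end{enumerate}
For $m\ge5$, (F5) is read from Onishchik's classification~\cite{Oni}. The case $m=3$ is clear. A subalgebra of $\so(4)$ containing no ideal is abelian or is the graph of an automorphism of $\so(3)$, and two such graphs meet nontrivially. Note that for $m\ne7,8,16$ neither $\fa$ nor $\fb_0$ imbeds in $\so(m-2)$.

\section{Extrinsic versus intrinsic controllability}\label{sec:main}

\subsection{The main theorems}
We call a natural algebra $\fg$ \emph{sufficient} if, for all $u$ and $\wh u$, the orbit of $E$ through the corresponding configuration has codimension $\delta_\fg(u,\wh u)$. A sufficient algebra of least dimension is called \emph{minimal}.

\begin{theorem}\label{th:main}
For every natural algebra $\fg$, the orbit of $E$ determined by $(u,\wh u)$ has codimension at least $\delta_\fg(u,\wh u)$. If $D$ is controllable, then a sufficient algebra exists, and every minimal one is compact.

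Consequently, $E$ is controllable if and only if $D$ is controllable and
$$\hol_u(\fg)+\wh\hol_{\wh u}(\fg)=\fg\oplus\so(\nu)$$
for every compact natural algebra $\fg$.
\end{theorem}

We say that $N$ and $\wh N$ \emph{share a natural connection} if, for some natural algebra $\fg$, both $\hol_u(\fg)$ and $\wh\hol_{\wh u}(\fg)$ are graphs of isomorphisms $\fg\to\so(\nu)$. In that case both bundles have full holonomy and, up to these isomorphisms, their connections are locally given by the same formula $\rho(\omega)+A_\theta$.

\begin{theorem}\label{th:codim}
Assume that $D$ is controllable.
\begin{itemize}
\item[(a)] If $n\ge3$, $n\ne7,8,16$ and $\nu\le2\lfloor\frac{n-1}2\rfloor$, then the zero algebra is sufficient. Thus $E$ is controllable if and only if $\fh+\wh\fh=\so(\nu)$.
\item[(b)] If $n\ne3,7$ and $\nu\le n$, then $\so(n)$ is sufficient. Thus $E$ is controllable if and only if the holonomy algebras of $TM\oplus N$ and $T\wh M\oplus\wh N$ add up to $\so(n)\oplus\so(\nu)$.
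\item[(c)] If $n\ge9$ and $\nu\le n+2$, then a minimal algebra is a direct sum of at most two algebras, each equal to $\so(n)$ or to some $\fg_c$ with $c>0$.
\item[(d)] If $\nu\ge n+3$ and $\nu\ne7,8,16$, then $E$ is controllable if and only if $\fh+\wh\fh=\so(\nu)$ and the two bundles do not share a natural connection.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:euclid}
Let $M$ and $\wh M$ be isometrically immersed in $\real^{n+\nu}$, with $\nu\ge6n^2$, and let $N$, $\wh N$ be the normal bundles. Then $E$ is controllable if and only if $D$ is controllable and $\fh+\wh\fh=\so(\nu)$.
\end{theorem}

\begin{remark}
We do not claim that $6n^2$ is optimal. We do not know whether two Euclidean submanifolds with controllable $D$ can share a natural connection when $n+3\le\nu<6n^2$. In any case, Theorem~\ref{th:main} applies to all values of $n$ and $\nu$.
\end{remark}

\subsection{The codimension of an orbit}\label{sec:L}
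Fix a basis $\{Z_i\}$ of $\real^n\oplus\so(n)$. It defines complete vector fields on $F$ and $\cF$, through $H_X$ and $b^*$, and likewise on $\wh F$ and $\wh\cF$. On the group $G$ of any natural algebra it defines left invariant fields, through $A_X$ and $\rho(b)$. On products we use the diagonal fields.

Let $\Gamma$ be the free product of copies of $\real$ indexed by the $Z_i$. It acts on all these manifolds by the flows, transitively on $F$ and on $G$. Let $\cL$ be the free Lie algebra on the symbols $\gamma_*Z_i$, $\gamma\in\Gamma$. It acts on the same manifolds by vector fields, and $\Gamma$ acts compatibly on $\cL$. By the Orbit Theorem, the values of $\cL$ at a point form the tangent space of the $\Gamma$-orbit. On $\cF$ both actions commute with $\SO(\nu)$. On $G$ the algebra $\cL$ acts by left invariant fields, which gives an epimorphism $\cL\to\fg$. Put
$$\cS_u=\{(W,h)\in\cL\oplus\so(\nu)\ |\ W(u)+h^*(u)=0\}.$$

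\begin{lemma}\label{lem:codim}
The orbit of $E$ determined by $(u,\wh u)$ has the same codimension as $\cS_u+\wh\cS_{\wh u}$ in $\cL\oplus\so(\nu)$. The image of $\cS_u$ in $\fg\oplus\so(\nu)$ is $\hol_u(\fg)$.
\end{lemma}

\begin{proof}
The evaluation maps from $\cL\oplus\so(\nu)$ to $T_u\cF$ and $T_{\wh u}\wh\cF$ are onto, with kernels $\cS_u$ and $\wh\cS_{\wh u}$. The image of their product is the tangent space of the orbit in $\cF\times\wh\cF$, and the first claim follows by linear algebra. The holonomy bundle of $\alpha$ is the orbit through $(u,1)$ of the fields $Z_i$ and $h^*$ in $\cF\times G\times\SO(\nu)$. The vertical part of its tangent space is the image of $\cS_u$.
\end{proof}

This proves the inequality in Theorem~\ref{th:main}. It also shows that $\fg$ is sufficient if the kernel of $\cL\to\fg$ lies in every $\cS_u+\wh\cS_{\wh u}$. We record some further consequences. The algebra $\fl_f$ is the image of the elements of $\cL$ that vanish at $f\in F$. Since $\Gamma$ is transitive on $F$ and on $G$, \emph{the algebras $\fl_f$ form a full conjugacy class in $\fg$}, and so do the algebras $\fj_f$. Their intersection is therefore the largest ideal of $\fg$ contained in any one of them. For $\fl$ we call this ideal the \emph{core}. Taking $\nu=0$ in the lemma, we see that if $D$ is controllable, then
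\begin{equation}\label{eq:sum}
\fl_f+\wh\fl_{\wh f}=\fg\qquad\text{for all }f,\wh f .
\end{equation}

\subsection{Existence of a sufficient algebra}
The next proof uses the filtration of a transitive Lie algebra by order of vanishing, in the spirit of Guillemin~\cite{Gui}.

\begin{proposition}\label{prop:exist}
If $D$ is controllable, then there is a sufficient natural algebra.
\end{proposition}

\begin{proof}
Fix $u_0=(f_0,\epsilon_0)$. Let $\cL_k$ consist of the elements of $\cL$ whose field on $\cF$ has zero $k$-jet at $u_0$. It has finite codimension, and $[\cL,\cL_{k+1}]\subset\cL_k$. As the fields are $\SO(\nu)$-invariant, $\cL_k$ is invariant under the stabilizer $\Gamma_0$ of $f_0$.

Let $\cD_k$ be the distribution spanned by $\cL_k$ on the other bundle $\wh\cF$. It is invariant under $\Gamma_0\times\SO(\nu)$. Controllability of $D$ means that $\Gamma$ is transitive on $F\times\wh F$. Hence $\Gamma_0\times\SO(\nu)$ is transitive on $\wh\cF$, and $\cD_k$ has constant rank. Choose $k$ with $\cD_k=\cD_{k+1}$, and call this distribution $\cD$. It is locally spanned by elements of $\cL_{k+1}$, so its sections are preserved by brackets with $\cL$. Thus $\cD$ is $\Gamma$-invariant.

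The elements of $\cL$ tangent to $\cD$ form a $\Gamma$-invariant ideal $\cI\supset\cL_k$. The quotient $\fg=\cL/\cI$ is a finite dimensional space of sections of $T\wh\cF/\cD$. The flow of $Z_i$ acts on it smoothly, hence by the exponentials of $-\ad Z_i$. So $\fg$ is generated by the classes of the $Z_i$, and it is natural by~\eqref{eq:str}. For the same reason, the quotient map is the epimorphism of Subsection~\ref{sec:L}.

Let $W\in\cI$ and $\wh u\in\wh\cF$. There is $W'\in\cL_k$ with $W'(\wh u)=W(\wh u)$. Then $W=W'+(W-W')\in\cS_{u_0}+\wh\cS_{\wh u}$. Since $\cI$ is invariant under $\Gamma\times\SO(\nu)$, which is transitive on $\cF$, the same holds with any $u$ in place of $u_0$.
\end{proof}

Dividing by an ideal contained in all the spaces $\fj_f+\wh\fj_{\wh f}$ does not change the defect. Therefore a minimal algebra has the following property.
\begin{enumerate}
\item[(M)] No nonzero ideal of $\fg$ lies in $\fj_f+\wh\fj_{\wh f}$ for all $f,\wh f$. In particular, none lies in $\fj$ or in $\wh\fj$.
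\end{enumerate}

\section{Holonomy of natural connections}\label{sec:hol}

In this section only the manifold $M$ and the algebras $\fl_f$ are involved. Passing to a quotient of $\fg$ replaces $\fl_f$ by its image.

\subsection{Two properties of the curvature}

\begin{lemma}\label{lem:curv}
Let $f\in F$ and $b\in\so(n)$.
\begin{itemize}
\item[(a)] We have $\Omega_f(b)\in\fl_f$ and $[\Omega_f(b),\fg]\subset\fl_f+\rho(\so(n))$.
\item[(b)] If $\fp$ is a subalgebra containing $\fl_f$, then $\fl_f$ acts on $\fg/\fp$ with zero trace.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $b=X\wedge Y$. The field $W=[H_X,H_Y]+(R_fb)^*$ on $F$ comes from an element of $\cL$ with image $\Omega_f(b)$. It is vertical everywhere and vanishes at $f$. So its bracket with any field is vertical at $f$.

(b) By the Ambrose--Singer theorem, $\fl_f$ is spanned by elements $\Ad_g\Omega_{f'}(b)$ with $\Ad_g\fl_{f'}=\fl_f$. After conjugating $\fp$, it is enough to treat $\Omega_f(b)$. Put $R=R_f$ and $\ft=\rho^{-1}(\fp)$. By (a), the trace may be computed on the subspace $\so(n)/\ft$ of $\fg/\fp$. For $a\in\so(n)$ we have, modulo $\fl_f$,
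$$[\Omega_f(b),\rho(a)]=-C([a,b])-\rho([a,Rb])\equiv\rho(Ta),\qquad Ta=R[a,b]-[a,Rb].$$
The operator $T$ preserves $\ft$, for every $b$. This says that $\Pi R$ commutes with $\ad\ft$, where $\Pi$ is the orthogonal projection onto $\ft^\perp$. Since $R$ is symmetric, $T$ has zero trace on $\so(n)$. Its trace on $\ft$ is $-\langle b,\sum_i[a_i,Ra_i]\rangle$, for an orthonormal basis $\{a_i\}$ of $\ft$. This vanishes too, because
$$\sum_i[a_i,Ra_i]=\sum_{i,j}\langle Ra_i,a_j\rangle[a_i,a_j]+\sum_i\Pi R[a_i,a_i]=0.\qedhere$$
\end{proof}

\subsection{Surfaces}

\begin{lemma}\label{lem:surf}
If $n=2$, then $\fl$ is an ideal and $\fg/\fl$ is a quotient of some $\fg_c$.
\end{lemma}

\begin{proof}
We may assume that the core is zero. Put $J=\rho(e_1\wedge e_2)$ and $C_0=[A_{e_1},A_{e_2}]$. These elements commute, and $\Omega=C_0+\varkappa(f)J$ lies in $\fl_f$, where $\varkappa$ is the Gaussian curvature. If $\varkappa$ is constant, then $\Omega$ lies in the core. So $\Omega=0$, $\fl=0$, and $\fg$ is a quotient of $\fg_\varkappa$.

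Suppose that $\varkappa$ is not constant. The operator $\ad J$ is semisimple, because the complexification of $\fg$ is generated by its eigenvectors. So it is invertible on $\fm=[J,\fg]$, and we can choose $f$ such that $\ad\Omega$ is invertible on $\fm$. Lemma~\ref{lem:curv}(a) gives
$$\fm=(\ad\Omega)^2\fm\subset[\Omega,\fl_f+\real J]\subset\fl_f .$$
Since $\fg=\fm\oplus\ker\ad J$, the subalgebra generated by $\fm$ is an ideal. Hence $\fm=0$, $A=0$ and $\fg=\real J$. Now $\varkappa J$ lies in the core, so $\fg=0$.
\end{proof}

\subsection{Semisimple algebras}

\begin{proposition}\label{prop:ss}
Let $n\ge3$. If $\fg$ is semisimple and the core is zero, then $C=-c\rho$ for some $c\in\real$.
\end{proposition}

\begin{proof}
Let $\fk$ be the subalgebra generated by the images of $\rho$ and $C$, and $K\subset G$ its connected subgroup. The algebra $\fk$ is perfect.

\emph{Step 1: $\fk$ is compact.} Let $d=\dim\fl$, let $w$ span $\Lambda^d\fl$, and let $V\subset\Lambda^d\fg$ be the span of the orbit $Gw$. Each $w'\in Gw$ spans some $\Lambda^d\fl_f$. By Lemma~\ref{lem:curv}(b) and the unimodularity of $\fg$, we have $\Omega_f(b)w'=0$, that is,
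$$C(b)w'=-\rho(R_fb)w'.$$
Thus the linear field $C(b)$ is tangent to every $\Spin(n)$-orbit in $Gw$. The group $K$ preserves these compact orbits, so it is bounded on $V$.

Write $\fg=\fg'\oplus\fg''$, where $\fg''$ is the kernel of the action on $V$. We have shown that the projection of $\fk$ to $\fg'$ is compact. The ideal $\fg''$ normalizes $\fl$, so $\fl\cap\fg''$ is an ideal of $\fg$ and is zero. Hence $[\fg'',\fl]=0$ and $\fl\subset\fg'$. The $\fg''$-component of $\Omega_f$ therefore vanishes, and the projection of $\fk$ to $\fg''$ equals that of $\rho(\so(n))$. So $\fk$ is compact and semisimple. We fix an invariant inner product on it, and denote its simple ideals by $\fk_i$.

\emph{Step 2: a bivector vanishes.} For an orthonormal basis $\{b_r\}$ of $\so(n)$, put
$$\pi=\sum_rC(b_r)\wedge\rho(b_r)\in\Lambda^2\fk .$$
Since $R_f$ is symmetric, $\pi=\sum_r\Omega_f(b_r)\wedge\rho(b_r)$ for every $f$. So $\pi$ is orthogonal to $\Lambda^2\fq_f$, where $\fq_f$ is the orthogonal complement of $\fl_f\cap\fk$ in $\fk$. The spaces $\Lambda^2\fq_f$ span a $K$-submodule $\mathcal M$ of
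$$\Lambda^2\fk=\bigoplus_i(\ad\fk_i\oplus U_i)\ \oplus\ \bigoplus_{i<j}\fk_i\otimes\fk_j ,$$
where $U_i$ is the complement in (F4). The nonzero summands are irreducible and pairwise non-isomorphic. Hence $\mathcal M$ contains each summand to which it has a nonzero projection.

The core is zero, so the condition $\fk_i\subset\Ad_g\fl$ defines a proper analytic subset of $G$. Choose $f$ such that $\fl_f$ contains no $\fk_i$. A proper subalgebra of $\fk_i$ has codimension at least two, so the projection of $\fq_f$ to $\fk_i$ has dimension at least two. Take $\lambda,\mu\in\fq_f$ with independent components $\lambda_i,\mu_i$. The bivector $\lambda_i\wedge\mu_i$ has rank two, and $\ad\fk_i$ contains such a bivector only if $\fk_i=\so(3)$. Thus $U_i\subset\mathcal M$. For $i\neq j$, take $\lambda\in\fq_f$ with $\lambda_j\ne0$, and $\mu\in\fq_f$ with $\mu_i\notin\real\lambda_i$. Then $\lambda_i\otimes\mu_j-\mu_i\otimes\lambda_j\ne0$, so $\fk_i\otimes\fk_j\subset\mathcal M$.

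It follows that $\pi\in\ad\fk$, where the bracket map $\Lambda^2\fk\to\fk$ is injective. But $[\rho(b_r),C(b_r)]=C([b_r,b_r])=0$ for each $r$. Therefore $\pi=0$.

\emph{Step 3.} If $A=0$, then $C=0$. Otherwise $\rho$ and $A$ are injective, and $\pi=0$ gives $C=\rho\circ S$ by Cartan's lemma. The operator $S$ is $\SO(n)$-equivariant. The Jacobi identity for $A_X,A_Y,A_Z$ is the first Bianchi identity for $S$, so $S$ is a multiple of the identity.
\end{proof}

Let $n\ge3$ and let $\fr$ be the radical of a natural algebra $\fg$. We call a simple ideal of $\fg/\fr$ \emph{special} for $M$ if it is not contained in the image of $\fl$. Dividing by the other simple ideals and applying Proposition~\ref{prop:ss}, we find that \emph{the sum of the special ideals is a quotient of one algebra $\fg_c$}.

\subsection{The radical}
For $n\ge3$ the algebra $\fg$ is perfect, so $\fr=[\fg,\fr]$ is nilpotent. We identify $\fg/\fr$ with a Levi subalgebra containing $\rho(\so(n))$. Recall that a subalgebra of a nilpotent algebra which maps onto its abelianization is the whole algebra.

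\begin{proposition}\label{prop:rad}
Let $n\ge3$. If a simple ideal $\fs'$ of $\fg/\fr$ is not special, then $\fl$ contains the ideal of $\fg$ generated by $\fs'$.
\end{proposition}

\begin{proof}
By the Levi--Malcev theorem, $\fs'\subset\fl_f$ for some $f$. Call such frames \emph{adapted}. Put $\fm=[\fs',\fr]$, and let $\fz$ be the sum of $\fs'$ and its centralizer. Then $\fg=\fz\oplus\fm$ as vector spaces, $[\fz,\fm]\subset\fm$ and $\rho(\so(n))\subset\fz$. The subalgebra $\fm'$ generated by $\fm$ is a nilpotent ideal, and we must show that $\fm'\subset\fl_f$. It is enough to do so modulo $[\fm',\fm']$. Hence we assume that $\fm$ is an abelian ideal. Dividing by the core, we also assume that the core is zero while $\fs'\ne0$, and we look for a contradiction. Note that $\fm\not\subset\fl_f$ for adapted $f$, since $\fs'+\fm$ is an ideal.

Let $f$ be adapted. Decomposing $\fl_f$ under $\fs'$ gives $\fl_f=(\fl_f\cap\fz)\oplus(\fl_f\cap\fm)$. By Lemma~\ref{lem:curv}(a),
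\begin{equation}\label{eq:split}
[\Omega_f(b),\fm]\subset\fm\cap(\fl_f+\fz)\subset\fl_f .
\end{equation}
We draw two conclusions from this.

First, $\Omega_f(b)$ lies in the kernel of the action of $\fl_f$ on $\fm/(\fm\cap\fl_f)$. This kernel is an ideal of $\fl_f$ which contains $\fm\cap\fl_f$ and does not contain $\fs'$. So it projects to zero in $\fs'$. Denoting components in $\fs'$ by primes, we get
\begin{equation}\label{eq:prime}
C'+\rho'\circ R_f=0\qquad\text{for all adapted } f.
\end{equation}

Second, if $\Xi=\Omega_f(b)$ is the same for all adapted $f$, then $\Xi=0$. Indeed, \eqref{eq:split} gives $\Ad_{\exp v}\Xi=\Xi+[v,\Xi]\in\fl_f$ for $v\in\fm$. The subgroup $G_\fz$ with Lie algebra $\fz$ permutes the algebras $\fl_f$ with $f$ adapted, and $G=\exp(\fm)G_\fz$. So $\Xi$ lies in every conjugate of $\fl$.

\emph{Case 1: $\rho'$ is injective.} By~\eqref{eq:prime}, $R_f$ is the same equivariant operator for all adapted $f$. By the Bianchi identity it equals $c\id$. The second conclusion gives $C=-c\rho$. As $\fm\neq0$, this forces $\fg=\se(n)$ and $\fm=\real^n$. The holonomy algebra of $M$ contains the nonzero ideal $\fs'$ of $\so(n)$, so (F1) gives $\fm\subset\fl$. This is a contradiction.

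\emph{Case 2: $\rho'$ is not injective.} Then $A'=0$, so $n=4$ and, say, $\ker\rho'=\Lambda^2_-$. By~\eqref{eq:prime}, $R_f$ takes values in $\Lambda^2_-$ for adapted $f$. Being symmetric, it vanishes on $\Lambda^2_+$. The second conclusion gives $C(\Lambda^2_+)=0$.

Suppose that $A$ has a nonzero component in a simple ideal of $\fg/\fr$. The component of $\rho$ there is injective, so this ideal is special, by Case 1 and the vanishing of the core. It is therefore a quotient of some $\fg_c$, and $C(\Lambda^2_+)=0$ gives $c=0$. But $A$ vanishes in every simple quotient of $\fg_0$. Hence $A$ takes values in $\fr$, the Levi subalgebra is $\rho(\so(4))$, and $\fs'=\rho(\Lambda^2_+)$. Then $A(\real^4)=[\fs',A(\real^4)]\subset\fm$, so $C=0$ and $\fg=\se(4)$. We conclude by (F1) as before.
\end{proof}

\begin{lemma}\label{lem:split}
Let $n\ge3$. Suppose that $\fr$ is abelian and that $\fs=\fg/\fr$ is a quotient of $\fg_c$ with $c>0$. Let $\bar\fl$ be the image of $\fl$ in $\fs$. If $H^1(\bar\fl,\fr/(\fr\cap\fl))=0$, then $\fr\subset\fl$.
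\end{lemma}

\begin{proof}
By the hypothesis, some conjugate $\fl_f$ splits as $(\fl_f\cap\fs)\oplus(\fl_f\cap\fr)$. The element $\Xi=C(b)+c\rho(b)$ lies in $\fr$, and it is the $\fr$-component of $\Omega_f(b)$ for every $f$. So $\Xi$ lies in each split $\fl_f$. These are permuted by the subgroup of $\fs$, and $\exp\fr$ fixes $\Xi$. Hence $\Xi$ lies in the core. Modulo the core, $\fg$ is thus a quotient of the semisimple algebra $\fg_c$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In this section $D$ is controllable and $\fg$ is a minimal algebra.

\subsection{Proof of Theorem~\ref{th:main}}
It remains to show that $\fg$ is compact. For a Lie algebra $\fa$, let $\fa^\circ$ be its smallest ideal with compact quotient. This ideal is invariant under automorphisms. If $\fa\subset\fl$, then $\fa^\circ\subset\fj$ by~\eqref{eq:goursat}. Hence, by (M), \emph{every ideal of $\fg$ contained in $\fl$ or in $\wh\fl$ is compact}.

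Let $n=2$. By Lemma~\ref{lem:surf} and~\eqref{eq:sum}, $\fg$ is the sum of the compact ideals $\fl$ and $\wh\fl$. Their derived algebras add up to a compact semisimple direct summand. The quotient by it is a sum of two abelian ideals, hence nilpotent. The relation $(\ad J)^2A_X=-A_X$, with $J=\rho(e_1\wedge e_2)$, shows that $A=0$ in this quotient. So the quotient has dimension at most one, and $\fg$ is compact.

Let $n\ge3$. Suppose that a simple ideal of $\fg/\fr$ fails to be special for one of the manifolds. By Proposition~\ref{prop:rad}, the ideal it generates in $\fg$ is compact. That ideal is also perfect, so it is a compact simple direct summand. Splitting off all these summands, we write
$$\fg=\fc\oplus\fg',\qquad\fg'=\fs\ltimes\fr ,$$
where $\fc$ is compact and $\fs$ is the sum of the ideals special for both manifolds. If $\fs=0$, then $\fg'=0$, since $\fg'$ is perfect. Otherwise $\fs$ is a quotient of some $\fg_c$. Let $\fl'$ be the projection of $\fl$ to $\fg'$, and let $\fa$, $\wh\fa$ be the projections of $\fl$, $\wh\fl$ to $\fs$. If $\fs=\fg_c$, then $\fs$ is the whole sum of special ideals for each manifold, so $\fa$ and $\wh\fa$ contain no nonzero ideal of $\fs$.

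We need two observations. The algebra $\fl^\circ$ lies in $\fj\cap\fg'$, and it is an ideal of $\fl'$ with compact quotient. Solvable ideals of a compact algebra are central, so
\begin{equation}\label{eq:inj}
\fr\subset\fl'\quad\Longrightarrow\quad[\fl',\fr]\subset\fj .
\end{equation}
Next, let $V$ be a nontrivial irreducible $\fs$-module with an invariant nondegenerate symmetric form. Then
\begin{equation}\label{eq:inv}
\text{$\fa$ and $\wh\fa$ cannot both annihilate nonzero vectors of $V$.}
\end{equation}
Indeed, if $v$ and $\wh v$ were such vectors, then by~\eqref{eq:sum} the function $g\mapsto\langle v,g\wh v\rangle$ would have zero differential everywhere. This would make $v$ orthogonal to $\fs V=V$.

\emph{Case $c<0$.} Here $\fs=\so(n,1)$ and $\fa$ is proper. By (F3), $\fa$ preserves a proper nondegenerate subspace or a null line. Let $\fp$ be the stabilizer of a null line. Its trace on $\fs/\fp$ is a nonzero multiple of its weight on the line. So, by Lemma~\ref{lem:curv}(b), an invariant null line is annihilated by $\fa$. In both situations $\fa$ annihilates a nonzero trace-free symmetric $2$-tensor. The same holds for $\wh\fa$, contrary to~\eqref{eq:inv}. This case does not occur.

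\emph{Case $c=0$.} Suppose that $\fr\ne0$. In $\fg'$ the map $A$ takes values in $\fr$, so $\fg'/[\fr,\fr]=\se(n)$. By~\eqref{eq:inv}, one of the two Riemannian holonomy algebras annihilates no nonzero vector, say that of $M$. By (F1), $\fl'\cap\fr$ maps onto $\fr/[\fr,\fr]$. Hence $\fr\subset\fl'$ and $[\fl',\fr]=\fr$. Now~\eqref{eq:inj} contradicts (M). So $\fr=0$.

\emph{Case $c>0$.} One of $\fa$, $\wh\fa$ is semisimple, say $\fa$. This follows from (F5), unless one of them equals $\fs$, when it is clear. Whitehead's lemma and Lemma~\ref{lem:split}, applied to $\fg'/[\fr,\fr]$, give $\fr\subset\fl'$. By~\eqref{eq:inj} and (M), $\fr$ is abelian. It is a sum of nontrivial irreducible $\fs$-modules $V$, and each of them is an ideal of $\fg$. Again by~\eqref{eq:inj} and (M), we have $[\fa,V]\ne V$, so $\fa$ annihilates a nonzero vector of $V$. By~\eqref{eq:inv}, $\wh\fa$ annihilates no nonzero vector of $\fr$. As $\wh\fa$ is compact and acts orthogonally, its first cohomology vanishes on every quotient of $\fr$. Lemma~\ref{lem:split} and~\eqref{eq:inj}, now for $\wh M$, give $\fr=[\wh\fa,\fr]\subset\wh\fj$. So $\fr=0$.

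In the last two cases $\fs$ is compact, and so is $\fg$. \qed

\subsection{Proof of Theorem~\ref{th:codim}}\label{sec:decomp}
Write $\fg=\fn\oplus\fs$, where $\fn$ is the core of $\fl$ and $\fs$ is the complementary ideal. By Lemma~\ref{lem:surf} and Proposition~\ref{prop:ss}, $\fs$ is a compact quotient of some $\fg_c$, so it imbeds in $\so(n+1)$. The intersection $\fn\cap\fj$ is an ideal of $\fg$, hence zero. By~\eqref{eq:goursat}, \emph{$\fn$ is isomorphic to an ideal of $\fh$}. We decompose $\fg=\wh\fn\oplus\wh\fs$ in the same way, and we start with (b).

(b) Suppose that $A\ne0$ in $\fn$. Then $\rho$ is injective, and $\dim\fn\le\dim\so(n)$ gives $\fn=\so(n)$. So $\so(n)$ contains a copy of the module $\real^n$, which means that $n=3$. Thus $A=0$ in $\fn$, and likewise in $\wh\fn$. If $A\neq0$ in $\fg$, it follows that $\fs=\wh\fs=\fg_c\cong\so(n+1)$ with $c>0$. The projections of $\fl$ and $\wh\fl$ to $\fs$ are proper and span it. So they are nonzero, and irreducible by (F2). Then (F5) gives $n=7$. Hence $A=0$, and $\fg$ is a quotient of $\so(n)$. The defect does not increase under quotients, so $\so(n)$ is sufficient.

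(a) No nonzero quotient of $\so(n)$ imbeds in $\so(\nu)$, so $\fn=\wh\fn=0$. Suppose that $\fg\ne0$. Then $\fg=\fs$, and (F5) excludes $\fg\cong\so(3)$ and $\fg\cong\so(4)$. Together with (b), this leaves $n\ge5$ and $\fg=\so(n)$. By (F5), $n$ is even, so $\nu\le n-2$. Moreover, $\fl$ and $\wh\fl$ have simple ideals which span $\fg$ and do not imbed in $\so(\nu)$. By~\eqref{eq:goursat} these ideals lie in $\fj$ and $\wh\fj$. In view of Remark~\ref{rem:frames}, this contradicts (M).

(c) The algebra $\fs$ is zero or of the stated form. If $\fn\ne0$, imbed it in $\so(\nu)$. For $n\ge9$, a nontrivial $\so(n)$-module of dimension at most $n+2$ is the sum of $\real^n$ and a trivial module. So $A_X=X\wedge v$ for an invariant vector $v$, and $\fn$ is $\so(n)$ or $\fg_{|v|^2}$.

(d) The condition $\fh+\wh\fh=\so(\nu)$ is necessary by Theorem~\ref{th:main}. Automorphisms of $\so(\nu)$ are conjugations by orthogonal matrices, and each of them fixes a nonzero element. So two graphs of isomorphisms meet nontrivially, and a shared natural connection has positive defect.

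Conversely, let $\fh+\wh\fh=\so(\nu)$. By (F5), up to exchanging the manifolds, there are two possibilities. Either $\fh=\so(\nu)$, and we put $\fb_0=0$. Or $\fh=\so(\nu-1)$, and $\fb_0$ is the simple ideal of $\wh\fh$ given by (F5). If $\fh\subset\hol_u(\fg)$ and $\fb_0\subset\wh\hol_{\wh u}(\fg)$, then~\eqref{eq:sum} gives $\delta_\fg=0$, and $E$ is controllable.

Otherwise, by~\eqref{eq:goursat}, one of $\fh$, $\fb_0$ is isomorphic to a simple ideal $\fa$ of $\fl=\fn\oplus(\fl\cap\fs)$ or of $\wh\fl$. It does not imbed in $\so(\nu-2)$, nor therefore in $\fs$ or $\wh\fs$. So $\fa$ is an ideal of $\fg$ lying in $\fn\cap\wh\fn$, and is isomorphic to an ideal of both $\fh$ and $\wh\fh$. This rules out the second possibility. Hence $\fa\cong\fh=\wh\fh=\so(\nu)$. Since $\fa\cap\fj=0$, \eqref{eq:goursat} shows that $\hol_u(\fg)$ is the graph of a homomorphism $\fl\to\so(\nu)$ which is bijective on $\fa$. Such a homomorphism kills the centralizer of $\fa$. Thus $\hol_u(\fa)$ is the graph of an isomorphism, and so is $\wh\hol_{\wh u}(\fa)$. The bundles share a natural connection. \qed

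\subsection{Proof of Theorem~\ref{th:euclid}}
By Theorem~\ref{th:codim}(d), it suffices to exclude a shared natural connection. Suppose there is one, and identify its algebra with $\so(V)$, $V=\real^\nu$. Then $\Omega_f(b)$ is conjugate to $R^\perp_u(b)$, and similarly on $\wh M$. If $\sigma_{ij}$ are the values of the second fundamental form on a frame, the Ricci equation reads
$$\pm R^\perp(e_1\wedge e_2)=(\sigma_{11}-\sigma_{22})\wedge\sigma_{12}+\sum_{i\ge3}\sigma_{1i}\wedge\sigma_{2i}.$$
So $\Omega_f(e_1\wedge e_2)$ and $\wh\Omega_{\wh f}(e_1\wedge e_2)$ have rank at most $2(n-1)$. Since $D$ is not integrable, we can choose the frames so that $b=(R_f-\wh R_{\wh f})(e_1\wedge e_2)$ is nonzero. Subtracting, we see that $\rho(b)$ has rank at most $4(n-1)$.

Let $\fa$ be the ideal of $\so(n)$ generated by $b$, and $\ft\ni b$ a Cartan subalgebra of $\fa$. It is spanned by at most $n/2$ Weyl conjugates of $b$. Hence the sum $V_1=\rho(\ft)V$ of the nonzero weight spaces has dimension at most $2n(n-1)$. Write $V=V_1\oplus V_2\oplus V_3$, where $V_2$ is the zero weight space of $\rho(\fa)V$ and $V_3$ is the space annihilated by $\fa$.

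After complexification, $V_2$ is the sum of the images of the weight spaces of the roots under the opposite root vectors. So $\dim V_2\le\dim V_1$. For a nonzero $X\in\ft\,\real^n$, the operator $A_X$ maps $V_3$ into $V_1$. If $w\in V_3$ and $A_Xw=0$, then $A_Yw=0$ for all $Y$, because $\fa$ is irreducible on $\real^n$. The vectors of $V_3$ killed by all $A_Y$ form an $\so(V)$-invariant subspace. It is proper, since $\nu>n$ forces $A\neq0$. So it is zero, and $\dim V_3\le\dim V_1$. Altogether $\nu\le6n(n-1)$, a contradiction. \qed

\section{Controllable examples: surfaces in $\real^4$ and rolling on $\real^n$}\label{sec:contr}

When controllability of $D$ is understood, our criteria refer only to the geometry of the two submanifolds. We give two instances. For a surface in $\real^4$, define the normal curvature $\varkappa^\perp$ by $R^\perp(e_1\wedge e_2)=\varkappa^\perp\epsilon_1\wedge\epsilon_2$.

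\begin{corollary}
The extrinsic rolling of two complete simply connected oriented surfaces in $\real^4$ is controllable if and only if there is no orientation preserving isometry between them, and there is no constant $a$ such that $\varkappa^\perp=a\varkappa$ on $M$ and $\wh\varkappa^\perp=a\wh\varkappa$ on $\wh M$.
\end{corollary}

\begin{proof}
The first condition is controllability of $D$, and it implies that the surfaces are not both flat. The algebra $\hol(\so(2))\subset\real^2$ is spanned by the values of $(\varkappa,\varkappa^\perp)$. Now apply Theorem~\ref{th:codim}(b).
\end{proof}

\begin{corollary}\label{cor:flat}
The extrinsic rolling of a complete submanifold $M\subset\real^{n+\nu}$ on an affine $n$-plane is controllable if and only if $TM\oplus N$ has holonomy algebra $\so(n)\oplus\so(\nu)$.
\end{corollary}

\begin{proof}
Either condition implies that $D$ is controllable, by Subsection~\ref{sec:known}. Let $\fg$ be minimal. As $\wh\fh=0$, the core $\wh\fn$ of Subsection~\ref{sec:decomp} is zero. It contains the image of $\wh\Omega=C$. So $\fg$ is a compact quotient of $\fg_0$, and $\so(n)$ is sufficient. Finally, $\wh\hol(\so(n))=0$.
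\end{proof}

For $S^n\subset\real^{n+1}$ this is the controllability of the rolling sphere, proved in~\cite{Zimm} and in~\cite{GGMS}.

\section{Non-controllable examples: sharpness of the bounds}\label{sec:noncontr}

In each example below $D$ is controllable and $\fh+\wh\fh=\so(\nu)$, but $E$ is not controllable. Together they show that, for general ambient spaces, the bounds on $\nu$ in Theorem~\ref{th:codim}(a) and (b) cannot be raised.

\begin{example}[$\nu=n$]
Let $\wh M=\real^n\subset\mathbb C^n$, and let $M$ be the graph of the gradient of $\frac12x_n(x_1^2+\dots+x_{n-1}^2)$. It is a complete Lagrangian submanifold. By the Gauss equation, its curvature operator at the origin is diagonal in the basis $e_i\wedge e_j$, with entries $\pm1$. So $M$ has holonomy $\SO(n)$, and $D$ is controllable. Multiplication by $i$ identifies $TM$ with $N$, together with their connections. Hence $\fh=\so(\nu)$, while $\hol(\so(n))$ is a diagonal. By Corollary~\ref{cor:flat}, $E$ is not controllable. Thus the bound in (a) is sharp for odd $n$, already in Euclidean space.
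\end{example}

\begin{example}[$\nu=n-1$ with $n\ge4$ even, and $n=8,16$]
Let $M=\real\times S^{n-1}$, and let $\wh M$ be a complex or quaternionic hyperbolic space, or the octonionic hyperbolic plane. Its holonomy algebra $\fk$ is transitive on the unit sphere, so $\so(n-1)+\fk=\so(n)$ in every relative position. The operators $R_f$ and $-\wh R_{\wh f}$ are positive semidefinite, with images $\so(n-1)$ and $\fk$. Their sum is therefore invertible, and $D$ is controllable.

Take $\fk=\mathfrak u(n/2)$, let $N$ be the pullback of $TS^{n-1}$, and let $\wh N$ be flat. Then $\hol(\so(n))\cong\so(n-1)$ and $\wh\hol(\so(n))\cong\fk$. Counting dimensions gives $\delta_{\so(n)}>0$. Thus the bound in (a) is sharp for even $n$.

Now let $n=8$ or $16$, and $\fk=\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$ or $\mathfrak{spin}(9)$. Let $N$ be flat, and let $\wh N$ be associated with the epimorphism of $\fk$ onto $\so(5)$ or $\so(9)$. The same count gives $\delta_{\so(n)}>0$. So these two dimensions have to be excluded in (a). We have not decided whether the exclusion of $n=7$ is necessary.
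\end{example}

\begin{example}[$\nu=n+1$]
Let $\wh M=S^n$ with a flat bundle $\wh N$. Let $M=\real^n$, and let $N$ be the trivial bundle with fiber $\real^n\oplus\real e_0$ and connection $\partial_X+X\wedge e_0$. Then $D$ is controllable, and
$$\hol(\so(n))=0\oplus\so(n+1),\qquad\wh\hol(\so(n))=\so(n)\oplus0 .$$
So the condition in (b) holds. For $\fg_1=\so(n+1)$, however, $\hol(\fg_1)$ is a diagonal and $\wh\hol(\fg_1)=0$. Hence $E$ is not controllable, and the bound in (b) is sharp. When $n=3$, the quotient $\so(3)$ of $\fg_1$ gives in the same way an example with $\nu=3$, which explains the exclusion of $n=3$ in (b).

Up to a covering, the pair with $\nu=n+1$ is realized in $S^{2n+1}\subset\mathbb C^{n+1}$ by two Legendrian submanifolds: the real sphere and the flat torus
$$\{\,|z_0|=\dots=|z_n|,\ \ z_0\cdots z_n>0\,\}.$$
Viewed in $\real^{2n+2}$, they still satisfy $\delta_{\fg_1}>\delta_{\so(n)}$. Natural algebras with $A\ne0$ are therefore needed to describe the orbits even for submanifolds of Euclidean space.
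\end{example}

\end{document}
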